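\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gabor phase retrieval from periodic samples:\\ Two shifted lattices suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gabor transform magnitudes on a lattice never determine all square-integrable signals, because every lattice lies on equidistant parallel lines. We show that this is the only obstruction for periodic sets with a fine period lattice. A finite union of translates of a lattice of density at least $100$ determines all signals in $L^2(\R)$ up to global phase if and only if it does not lie on equidistant parallel lines. In particular, two translates suffice. The same characterisation holds for sufficiently fine lattices in every dimension. For Diophantine shifts, local recovery is H\"older stable, uniformly over the unit ball of $L^2$. The method also applies to quasicrystals, to Hermite windows and to operators of finite rank.
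\end{abstract}

\section{Introduction}

Let $\phi(t)=\rme^{-\pi|t|^2}$, for $t\in\R^d$. The short-time Fourier transform of $f\in L^2(\R^d)$ with window $g\in L^2(\R^d)$ is
\[
\V_g f(x,\omega)=\int_{\R^d} f(t)\overline{g(t-x)}\rme^{-2\pi\rmi t\cdot\omega}\dd t,\qquad (x,\omega)\in\R^{2d},
\]
and $\V_\phi f$ is called the Gabor transform of $f$. A set $S\subset\R^{2d}$ is a \emph{uniqueness set} for Gabor phase retrieval if, for all $f,h\in L^2(\R^d)$,
\[
|\V_\phi f|=|\V_\phi h| \text{ on } S\quad\Longrightarrow\quad f=ch \text{ for some } c\in\C \text{ with } |c|=1 .
\]
The whole time-frequency space is a uniqueness set. Spectrograms are, however, recorded on regular grids, and one would like to know which regular sampling patterns retain uniqueness.

Alaifari and Wellershoff \cite{AW} showed that no family of equidistant parallel lines in $\R^2$, and therefore no lattice, is a uniqueness set. Grohs and Liehr \cite{GL1} proved that lattices fail for every window. The known positive results for all of $L^2$ give up either the single window or the periodicity. Four suitable windows may be sampled on one lattice \cite{GLR1,SZ}. With one window, uniqueness holds on square-root lattices \cite{GL2} and on unions of three perturbations of a lattice \cite{GLR2}, but these sets contain arbitrarily close pairs of points. Recently, de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} proved that uniformly discrete uniqueness sets exist, in every dimension and for every window that is a polynomial times $\phi$. Their sets are obtained by a probabilistic selection on a sequence of growing annuli. Unions of \emph{full} parallel lines in $\R^2$ are well understood: they give uniqueness unless they are part of an equidistant family \cite{Liehr,Wellershoff}. This suggests the following question about discrete sets.

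\begin{question}\label{q}
Can a finite union of translates of a lattice be a uniqueness set? If so, which such unions are?
\end{question}

Our main contribution is a complete answer to Question \ref{q} for all sufficiently fine lattices (Theorem \ref{thm:main}): such a union is a uniqueness set \emph{if and only if} it is not contained in a family of equidistant parallel hyperplanes. The counterexamples of \cite{AW} thus account for every failure. For $d=1$, this holds for every lattice of density at least $100$. For instance,
\begin{equation}\label{eq:example}
S=\tfrac1{10}\Z^2\cup\left(\tfrac1{10}\Z^2+(\sqrt2,\sqrt3)\right)
\end{equation}
is a uniqueness set. To our knowledge, these are the first discrete periodic uniqueness sets and the first explicit uniformly discrete ones.

The proof makes use of the additive structure of $S$. It applies to sumsets, including simple quasicrystals, and to operators of finite rank (Theorem \ref{thm:sumset}). It yields periodic uniqueness sets for a class of windows which contains that of \cite{DGLT} (Corollary \ref{cor:windows}). It is also quantitative: for sets such as \eqref{eq:example}, the samples determine $\V_\phi f$ on each unit ball, up to a phase, with a H\"older estimate whose constants depend neither on the ball nor on the normalised signal (Theorem \ref{thm:stability}).

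\subsection{Basic notions}

We identify $(x,\omega)\in\R^{2d}$ with $z=x-\rmi\omega\in\C^d$. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $|v_1\wedge\dots\wedge v_k|^2$ is the Gram determinant of $v_1,\dots,v_k$. We have $|\V_\phi f|\le\|f\|_{L^2}$ and
\begin{equation}\label{eq:bargmann}
\V_\phi f(z)=\rme^{-\pi\rmi x\cdot\omega}\rme^{-\pi|z|^2/2}F_f(z),\qquad F_f(z):=\int_{\R^d}f(t)\rme^{2\pi t\cdot z-\pi t\cdot t-\pi z\cdot z/2}\dd t .
\end{equation}
The Bargmann transform $f\mapsto F_f$ is a bijection onto the Fock space of entire functions that are square-integrable against $\rme^{-\pi|z|^2}$ \cite{Groechenig}.

For an entire function $U$ on $\C^d$ with values in a finite-dimensional Hilbert space, put
\[
\|U\|_\alpha:=\sup_{z}|U(z)|\rme^{-\pi\alpha|z|^2/2}.
\]
If this is finite, we say that $\psi(z)=|U(z)|\rme^{-\pi\alpha|z|^2/2}$ is \emph{of class $\alpha$}. Classes add under multiplication, as one sees from tensor products. They are preserved by translation, since $\psi(\cdot+b)$ corresponds to
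\[
W_bU(z):=U(z+b)\rme^{-\pi\alpha\langle z,b\rangle-\pi\alpha|b|^2/2}.
\]
By translation and Cauchy's estimates, $\psi$ is Lipschitz with constant $K_\alpha\sup\psi$. Since $\log|W_zU|$ is plurisubharmonic, every bounded random vector $X$ with rotation invariant law satisfies
\begin{equation}\label{eq:jensen}
\mathbb E\,[-\log\psi(z+X)]\le-\log\psi(z)+\tfrac{\pi\alpha}2\,\mathbb E|X|^2 .
\end{equation}
A set $A$ is \emph{$\alpha$-sampling} if there is a constant $K$ such that $\sup\psi\le K\sup_A\psi$ for all $\psi$ of class $\alpha$. Translates of $A$ then have the same constant. Multiplying by shifted Gaussians shows that $A$ is also $\alpha'$-sampling for $\alpha'<\alpha$.

\begin{lemma}[See \cite{Seip,SW} or Chapter 4 of \cite{Zhu}]\label{lem:seip}
A uniformly discrete subset of $\C$ with lower Beurling density larger than $\alpha$ is $\alpha$-sampling.
\end{lemma}

Applying this in each coordinate shows that $\beta^{-1/2}\Z^{2d}$ is $\alpha$-sampling for $\beta>\alpha$. By the Lipschitz bound, a sampling set remains sampling when its points are moved by a sufficiently small distance. We call a set \emph{$\delta$-dense} if it meets every closed ball of radius $\delta$.

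We need two Remez inequalities. The first is that of Brudnyi and Ganzburg, combined with the Bernstein--Walsh growth estimate. The second is Brudnyi's inequality for the plurisubharmonic function $\log|\Psi|$.

\begin{lemma}[See \cite{BG} and Theorem 1.2 of \cite{Brudnyi}]\label{lem:remez}
Let $\mathsf B=\{x\in\R^m:|x|\le\rho\}$, let $E\subset\mathsf B$ have positive measure and let $\Psi$ be a vector-valued entire function on $\C^m$.
\begin{enumerate}
\item[(a)] If $\Psi$ is a polynomial of degree at most $N$ and $|E|\ge|\mathsf B|/4$, then $|\Psi(x)|\le k^N\sup_E|\Psi|$ for all $x\in\C^m$ with $|x|\le T\rho$, where $k=k(m,T)$.
\item[(b)] If $|\Psi(x)|\le\rme^N\sup_{\mathsf B}|\Psi|$ for all $x\in\C^m$ with $|x|\le4\rho$, then $\sup_{\mathsf B}|\Psi|\le(k|\mathsf B|/|E|)^{kN}\sup_E|\Psi|$, where $k=k(m)$.
\end{enumerate}
\end{lemma}

Throughout, $C\subset\C^d$ is a finite set containing $0$. We write $C_k$ for the set of sums of $k$ elements of $C$, with $C_0=\{0\}$, and $\Z C$ for the group generated by $C$. The \emph{length} $\ell(\sigma)$ of $\sigma\in\Z C$ is the least number of elements of $C\cup(-C)$ with sum $\sigma$. We call $C$ \emph{$\kappa$-Diophantine} if there is a constant $K$ such that, for all $n\ge1$, each point of the unit ball is within $1/n$ of some $\sigma\in\Z C$ with $\ell(\sigma)\le Kn^\kappa$.

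The standard example is $C=\{0,\lambda_1,\dots,\lambda_{2d},a\}$, where the $\lambda_i$ form a lattice basis and $a=\sum a_i\lambda_i$ satisfies
\begin{equation}\label{eq:dioph}
\inf_{k\in\Z^{2d}\setminus\{0\}}|k|^{2d+1}\dist\Big(\sum_i k_ia_i,\Z\Big)>0 .
\end{equation}
By the Erd\H os--Tur\'an--Koksma inequality \cite{KN}, this set is $\kappa$-Diophantine with $\kappa$ depending only on $d$. Condition \eqref{eq:dioph} holds for almost every $a$. Taking norms in number fields shows that it holds for $a_i=2^{i/(2d+1)}$ and for the shift in \eqref{eq:example}.

\section{Main result}

Two signals $f,h$ have the same Gabor transform magnitudes on $S$ precisely when $\langle F,G\rangle=0$ on $S$, where
\begin{equation}\label{eq:FG}
F=(F_f,F_h)/\sqrt2,\qquad G=(F_f,-F_h)/\sqrt2 .
\end{equation}
The difficulty is that $\langle F,G\rangle$ is neither holomorphic nor antiholomorphic. If $S\supset A+B+C$, then the two kinds of dependence can be treated one after the other.

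Let us describe the idea, ignoring all error terms. By counting dimensions, we find a vector-valued polynomial $s(z,u)$ in $z$ and $\bar u$ which is parallel to $F(z+u)$ whenever $u\in A$. For $b\in B+C$, the function $u\mapsto\langle s(b,u),G(b+u)\rangle$ is antiholomorphic and vanishes on $A$, so it vanishes identically. For $b\in B$ and $c\in C$, the vectors $s(b,u)$ and $s(b+c,u-c)$ in $\C^2$ are then orthogonal to the same vector, so they are parallel. This last relation is holomorphic in $b$ and extends from $B$ to $\C^d$. If $\Z C$ is dense, it forces the direction of $s$, and hence that of $F$, to be constant.

The scheme is modelled on the auxiliary functions of transcendental number theory. Taylor truncation and Remez inequalities, which we use to control the errors, are also central to \cite{DGLT}.

\subsection{The auxiliary polynomial}

We work at a large scale $R$ and measure errors in powers of
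\[
\eps:=\rme^{-\pi R^2/2}.
\]
For $\alpha,m>0$ and $\nu>\alpha+m$, let
\[
\Gamma(\alpha,m,\nu):=(\nu-\alpha)\log\frac{\nu-\alpha}m-\nu\log\frac\nu{\alpha+m}.
\]

\begin{lemma}\label{lem:tails}
Let $P$ be a vector-valued polynomial on $\C^d$ of degree at most $\pi\alpha R^2$ with $\|P\|_\alpha\le1$.
\begin{enumerate}
\item[(a)] If $|z|^2=tR^2$ and $t\ge1$, then $|P(z)|\rme^{-\pi\alpha|z|^2/2}\le\eps^{\alpha(t-1-\log t)}$.
\item[(b)] Let $U$ be entire with $|U(z)|\le|P(z)|\rme^{\pi m|z|^2/2}$, let $\nu>\alpha+m$, and let $U^\flat$ be the sum of the Taylor terms of $U$ of degree at most $\pi\nu R^2$. Then $\|U-U^\flat\|_{\alpha+m}\le K\eps^{\Gamma(\alpha,m,\nu)}$ with $K=K(\alpha,m,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|P|\le\eps^{-\alpha}$ on $|z|=R$. The maximum principle on complex lines through $0$ gives $|P(z)|\le\eps^{-\alpha-\alpha\log t}$ for $|z|^2=tR^2\ge R^2$. This is (a).

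For (b), let $U_k$ be the homogeneous part of $U$ of degree $k=\pi\nu'R^2$, where $\nu'>\nu$. Put $t=(\nu'-\alpha)/m>1$. Cauchy's estimate from the sphere of radius $\sqrt t R$ gives
\[
|U_k(z)|\rme^{-\pi(\alpha+m)|z|^2/2}\le\eps^{-\nu'-\alpha\log t-\nu'\log(y/t)+(\alpha+m)y},\qquad |z|^2=yR^2 .
\]
The exponent is smallest at $y=\nu'/(\alpha+m)$, where it equals $\Gamma(\alpha,m,\nu')$. The derivative of $\Gamma$ in $\nu'$ is $\log\frac{(\nu'-\alpha)(\alpha+m)}{m\nu'}$, which is positive and increasing. The sum over $k$ is therefore dominated by a geometric series whose ratio does not depend on $R$.
\end{proof}

Fix an integer $r\ge2$ and positive parameters $\alpha,\beta,\mu,\nu,D,\gamma,\gamma'$ such that $\mu>\alpha+1$, $\nu>\beta+2$,
\begin{gather}
\gamma\le\min\{\Gamma(\alpha,1,\mu),\Gamma(\beta,2,\nu)\},\label{eq:P1}\\
(r-1)D\Big(\frac{\mu\nu}{\beta+2}\Big)^d+\frac{2d}{d+1}\cdot\frac{r(r+2)}{\gamma'}\,D\alpha^d<r(\alpha\beta)^d .\label{eq:P2}
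\end{gather}
We call a pair of sets $(A,B)$ \emph{admissible} if $A$ is $(\beta+2)$-sampling, $A$ arises from a lattice of density $D$ by moving the points a bounded distance, and $B$ is $(r\alpha+2)$-sampling. We will use two choices of parameters.

\medskip\noindent
\textbf{Choice I.} For $d=1$ and $r=2$, take
\[
(\alpha,\beta,\mu,\nu,D,\gamma,\gamma')=(48,\,97,\,65,\,119,\,99.5,\,29,\,28).
\]
The two values of $\Gamma$ are $17\log17-65\log\frac{65}{49}>29.7$ and $22\log11-119\log\frac{119}{99}>30.8$. The left side of \eqref{eq:P2} is less than $7775+1365=9140$, and the right side is $9312$. A uniformly discrete set of lower Beurling density at least $100$ contains a bounded perturbation of the square lattice of density $99.5$, as one sees by selecting points in large squares. By Lemma \ref{lem:seip}, any two such sets contain an admissible pair.

\medskip\noindent
\textbf{Choice II.} For general $d$ and $r$, fix $q>1$ with $(r-1)q^{3d}<r$. Take $\beta=\gamma'=\alpha$, $\mu=\nu=q\alpha$, $D=(q\alpha)^d$ and equality in \eqref{eq:P1}. All conditions hold for large $\alpha$, and
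\begin{equation}\label{eq:loggain}
\gamma/\alpha=(q-1)\log\alpha+O(1)\longrightarrow\infty\qquad(\alpha\to\infty).
\end{equation}
Once $\alpha$ is fixed, any two $\delta$-dense sets contain an admissible pair if $\delta$ is small. Indeed, they contain small perturbations of $(q\alpha)^{-1/2}\Z^{2d}$ and of $(r\alpha+3)^{-1/2}\Z^{2d}$.

\medskip
From now on, $(A,B)$ is admissible. The letter $K$ denotes large constants which may change from line to line. Unless stated otherwise, they depend only on the parameters, on $C$, on the Diophantine exponents, and on the lattice and the constants in the definition of admissibility. In particular, they are unaffected by translating $B$, or by translating $A$ by a vector of norm at most one. We write
\[
\tilde F(z)=F(z)\rme^{-\pi|z|^2/2},\qquad\tilde G(z)=G(z)\rme^{-\pi|z|^2/2},\qquad\tilde s(z,u)=s(z,u)\rme^{-\pi(\alpha|z|^2+\beta|u|^2)/2}.
\]
Let $\mathcal P_R$ be the space of $\C^r$-valued polynomials $s(z,u)$ in $z$ and $\bar u$, of degree at most $\pi\alpha R^2$ in $z$ and at most $\pi\beta R^2$ in $\bar u$.

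\begin{lemma}\label{lem:aux}
There are $\eta\in(0,1)$ and $R_0$ such that the following holds for $R\ge R_0$. Let $F,G:\C^d\to\C^r$ be entire with $\|F\|_1,\|G\|_1\le1$, and let $F$ have no zero on $A$. Let $B'$ be any set such that $|\langle\tilde F,\tilde G\rangle|\le\eps^\gamma$ on $A+B'$. Let $\psi\le1$ be of class $r+2$ with $\psi(0)\ge\eps^\eta$. Then there are $s\in\mathcal P_R$ with $\sup|\tilde s|=1$ and points $z_0,a_0$ with $|z_0|,|a_0|\le2R$ such that
\begin{gather}
|\tilde s(z_0,a_0)|\ge1/K,\qquad\psi(z_0+a_0)\ge\eps^{\gamma'},\label{eq:aux1}\\
|\tilde s(z,a_0)\wedge\tilde F(z+a_0)|\le K\eps^\gamma,\qquad z\in\C^d,\label{eq:aux2}\\
|\langle\tilde s(b,u),\tilde G(b+u)\rangle|\,|\tilde F(b+u)|\le K\eps^\gamma,\qquad b\in B',\ u\in\C^d.\label{eq:aux3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:P2}, we may fix $t\in(1,2)$ and $\eta\in(0,1)$ such that
\begin{equation}\label{eq:count}
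(r-1)D\Big(\frac{t\mu\nu}{\beta+2}\Big)^d+rD\alpha^dt^{3d}\chi<r(\alpha\beta)^d,\qquad\text{where }\chi:=\frac{\eta+\frac{2d}{d+1}(r+2)t}{\gamma'} .
\end{equation}
Let $V=(\pi R^2)^d/d!$ be the volume of a ball of radius $R$. Then $\dim\mathcal P_R=(1+o(1))r(\alpha\beta)^dV^2$. We impose two families of linear conditions on $s$.

\emph{First family.} Let $A_R=\{a\in A:|a|^2\le t\nu R^2/(\beta+2)\}$. For each $a\in A_R$, we require that all Taylor terms of $z\mapsto s(z,a)\wedge F(z+a)$ of degree at most $\pi\mu R^2$ vanish. Some component $F_i$ is non-zero at $a$, so it is enough to require this of the $r-1$ functions $s_j(z,a)F_i(z+a)-s_i(z,a)F_j(z+a)$ with $j\ne i$. The number of conditions is at most $(1+o(1))V^2$ times the first term of \eqref{eq:count}.

\emph{Second family.} Let $Z$ be a translate of $(t\alpha)^{-1/2}\Z^{2d}$. We require that $s(z,a)=0$ for all $(z,a)\in Z\times A$ with $|z|^2,|a|^2\le tR^2$ and $\psi(z+a)<\eps^{\gamma'}$. To count these pairs, average over the translates $Z$, and attach to each $a\in A$ its lattice cell of volume $1/D$. For $u$ in this cell, the ball of radius $\sqrt tR$ about $a$ lies in the ball of radius $\sqrt tR+K$ about $u$. The average number of pairs is therefore at most
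\[
(1+o(1))(t\alpha)^dD(t^dV)^2\,\mathbb P\big(\psi(X+X')<\eps^{\gamma'}\big),
\]
where $X,X'$ are independent and uniform in the ball of radius $\sqrt tR+K$ about $0$. We have $\mathbb E|X+X'|^2=(1+o(1))\frac{2d}{d+1}tR^2$. By \eqref{eq:jensen} and Markov's inequality, the probability is at most $\chi+o(1)$. For a suitable $Z$, the number of conditions is thus at most $(1+o(1))V^2$ times the second term of \eqref{eq:count}.

For large $R$ there is a non-zero solution $s$, which we normalise by $\sup|\tilde s|=1$. Since $Z$ is $\alpha$-sampling and $A$ is $\beta$-sampling, $|\tilde s(z_0,a_0)|\ge1/K$ at some point of $Z\times A$. Lemma \ref{lem:tails}(a) gives $|z_0|^2,|a_0|^2\le tR^2$ for large $R$. Hence $a_0\in A_R$, and the second family of conditions gives \eqref{eq:aux1}.

For $a\in A_R$, apply Lemma \ref{lem:tails}(b) with $m=1$ to $\rme^{-\pi\beta|a|^2/2}s(z,a)\wedge W_aF(z)$. By the first family of conditions,
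\begin{equation}\label{eq:parallel}
|\tilde s(z,a)\wedge\tilde F(z+a)|\le K\eps^\gamma,\qquad z\in\C^d,\ a\in A_R .
\end{equation}
This contains \eqref{eq:aux2}.

Finally, fix $b\in B'$. The function
\[
U(u)=\rme^{-\pi\alpha|b|^2/2}\,\langle W_bG(u),s(b,u)\rangle\,W_bF(u)
\]
is entire, and the left side of \eqref{eq:aux3} equals $|U(u)|\rme^{-\pi(\beta+2)|u|^2/2}$. Any three vectors satisfy
\[
|\langle v,v''\rangle|\,|v'|\le|v\wedge v'|\,|v''|+|\langle v',v''\rangle|\,|v|,
\]
as one sees by splitting $v$ into parts parallel and orthogonal to $v'$. By \eqref{eq:parallel} and the assumption on $B'$, inequality \eqref{eq:aux3} therefore holds for $u\in A_R$. Lemma \ref{lem:tails}(b) with $m=2$ gives a polynomial $U^\flat$ of degree at most $\pi\nu R^2$ with $\|U-U^\flat\|_{\beta+2}\le K\eps^\gamma$. We apply the sampling inequality of $A$ to $U^\flat$. The points of $A\setminus A_R$ are handled by Lemma \ref{lem:tails}(a), with $\beta+2$ and $\nu R^2/(\beta+2)$ in place of $\alpha$ and $R^2$. We obtain
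\[
\|U^\flat\|_{\beta+2}\le K\eps^\gamma+K\eps^{\nu(t-1-\log t)}\|U^\flat\|_{\beta+2}.
\]
The last term can be absorbed for large $R$, and \eqref{eq:aux3} follows.
\end{proof}

We now use the sampling property of $B$.

\begin{lemma}\label{lem:det}
Let $s_1,\dots,s_r$ be $\C^r$-valued polynomials in $z$ and $\bar u$ which satisfy $|\tilde s_j|\le1$ and \eqref{eq:aux3}, where $\|F\|_1,\|G\|_1\le1$. If $B+c_j\subset B'$ for $j=1,\dots,r$, then
\[
\big|\det\big(\tilde s_j(z+c_j,u-c_j)\big)_{j=1}^r\big|\,|\tilde F(z+u)|\,|\tilde G(z+u)|\le K\eps^\gamma,\qquad z,u\in\C^d,
\]
with $K$ independent of the $c_j$.
\end{lemma}

\begin{proof}
If $|v_j|\le1$, then $|\det(v_1,\dots,v_r)|\,|v|\le\sum_j|\langle v_j,v\rangle|$. To see this, expand the determinant in an orthonormal basis containing $v/|v|$. With $v=\tilde G(z+u)$, the claim for $z\in B$ follows from \eqref{eq:aux3} at the points $(z+c_j,u-c_j)$. For fixed $u$, the left side is of class $r\alpha+2$ in $z$, and $B$ is sampling for this class.
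\end{proof}

\subsection{Propagation along a dense group}

We first record two consequences of Lemma \ref{lem:remez}.

\begin{lemma}\label{lem:prop}
Let $\Psi$ be a vector-valued entire function on $\C^m$ with $|\Psi(x)|\le K_0\rme^{K_0|x|^2}$, and let $\rho\ge1$ and $\kappa>0$. The following holds for all integers $n\ge n_0(m,K_0,\rho,\kappa)$.
\begin{enumerate}
\item[(a)] Let $\mathsf B=\{x\in\R^m:|x|\le\rho\}$ and $0<M\le\min\{1,\sup_{\mathsf B}|\Psi|\}$. Then $|\Psi|\ge(\rme^{-n}M)^\tau$ on $\mathsf B$ outside a set of measure at most $n^{-\kappa}$. The exponent $\tau\ge1$ depends only on $m$ and $\kappa$.
\item[(b)] Let $m=m'+m''$, and let $E$ be a subset of the unit ball of $\R^{m'}$ with at least half of its measure. If $|\Psi|\le\Delta$ on $E\times\{0,\frac1n,\dots,1\}^{m''}$, then $|\Psi(x)|\le\rme^{Kn}(\Delta+n^{-n/2})$ for all $x\in\C^m$ with $|x|\le\rho$, where $K=K(m,K_0,\rho)$.
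\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's estimates, for large $N$ the Taylor polynomial of degree $N$ approximates $\Psi$ on a fixed ball with error at most $(K/N)^{N/2}$.

For (a), take $N=\lceil(3\log(1/M)+n)/\log n\rceil$. For large $n$, the error on $|x|\le4\rho$ is at most $n^{-N/3}\le M$. By Lemma \ref{lem:remez}(a), $|\Psi|\le k^N\sup_{\mathsf B}|\Psi|$ on that ball, with $k=k(m)$. If $E\subset\mathsf B$ has measure larger than $n^{-\kappa}$, then Lemma \ref{lem:remez}(b) gives, for large $n$,
\[
M\le n^{k'N}\sup_E|\Psi|\le M^{-3k'}\rme^{2k'n}\sup_E|\Psi|,\qquad k'=k'(m,\kappa).
\]
Thus $\tau=1+3k'$ has the required property.

For (b), take $N=n$. In each of the last $m''$ variables, Lagrange interpolation at $0,\frac1n,\dots,1$ costs a factor of at most $(\rho+1)^n(2n)^n/n!\le\rme^{Kn}$. In the first $m'$ variables, we apply Lemma \ref{lem:remez}(a).
\end{proof}

Let $\iota(y)=(y,-\bar y)\in\C^{2d}$ for $y\in\C^d$. After a unitary change of variables and a dilation, $\iota$ is the inclusion of $\R^{2d}$ in $\C^{2d}$. We may therefore use Lemmas \ref{lem:remez} and \ref{lem:prop} with $\iota(\C^d)$ as the real subspace. We call $p\in\C^d$ \emph{$(n,\kappa)$-reachable} if
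\begin{equation}\label{eq:reach}
(p,0)=\iota(\sigma_0)+\sum_{k=1}^{2d}t_k\,\iota(n\sigma_k),
\end{equation}
where $t_k\in\C$, the elements $\sigma_0,\dots,\sigma_{2d}\in\Z C$ have length at most $n^\kappa$, and $|\sigma_0|,|n\sigma_k|,|t_k|\le2$ for $1\le k\le 2d$.

\begin{lemma}\label{lem:chain}
There is $\theta=\theta(d,r,\kappa)\in(0,1]$, with $\theta=1$ if $r=2$, such that the following holds. Let $s$ be a $\C^r$-valued polynomial in $z$ and $\bar u$ with $|\tilde s|\le1$ and $|\tilde s(z_0,a_0)|\ge1/K$. Put $v(y)=\tilde s(z_0+y,a_0-y)$, and suppose that $\Delta>0$ satisfies
\[
|\det(v(y+c_1),\dots,v(y+c_r))|\le\Delta,\qquad y\in\C^d,\ c_1,\dots,c_r\in C_{r-1}.
\]
Then, for all integers $n\ge K$ and all $(n,\kappa)$-reachable $p_1,\dots,p_r$,
\[
\big|\det\big(\tilde s(z_0+p_j,a_0)\big)_{j=1}^r\big|\le\rme^{Kn}(\Delta^\theta+n^{-n/2}).
\]
\end{lemma}

\begin{proof}
Applying the operators $W$ in both variables, we obtain an entire function $\mathbf s$ on $\C^{2d}$ such that
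\begin{equation}\label{eq:recentre}
\mathbf s(z,w)=\tilde s(z_0+z,a_0+\bar w)\,\rme^{\pi(\alpha|z|^2+\beta|w|^2)/2}
\end{equation}
up to a scalar factor of modulus one. In particular $|\mathbf s(x)|\le\rme^{K|x|^2}$. On bounded sets, $\mathbf s(\iota(y))$ and $v(y)$ differ by a scalar factor of modulus between $1$ and $K$.

Let $\sigma_{j,k}$ be the elements that appear in \eqref{eq:reach} for $p_j$. Let $Y$ consist of the points $\sigma_{j,0}+\sum_{k\ge1}m_k\sigma_{j,k}$ with $1\le j\le r$ and integers $0\le m_k\le n$. Each $\sigma\in Y$ has $|\sigma|\le4d+2$ and $\ell(\sigma)\le(2dn+1)n^\kappa$. It can be joined to $0$ by a walk of $\ell(\sigma)$ steps from $C\cup(-C)$ which stays in a fixed ball. Indeed, write $\sigma=\sum_{c\in C}m_cc$ with $\sum|m_c|=\ell(\sigma)$, and follow $\sum_c\lfloor tm_c\rfloor c$ for $0\le t\le1$, changing one coefficient at a time. The union $Y^*$ of these walks lies in a ball $|y|\le\rho-1$ with $\rho\le K$. For large $n$, it has at most $n^{\kappa_1}$ points, where $\kappa_1=\kappa+2d+2$.

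Let $\tau=\tau(2d,\kappa_1+1)$ be given by Lemma \ref{lem:prop}(a), and put $1/\theta=\sum_{i=0}^{r-2}(2\tau)^i$. Define
\[
M_k=\max\{|v(y+c_1)\wedge\dots\wedge v(y+c_k)|:|y|\le\rho,\ c_1,\dots,c_k\in C_{k-1}\}\le1 .
\]
We have $M_1\ge1/K$ and $M_r\le\Delta$. For a sufficiently large constant $K_1$, there is thus an index $1\le k<r$ with
\begin{equation}\label{eq:gap}
M_k>0\qquad\text{and}\qquad M_{k+1}\le K_1\Delta^\theta M_k^{2\tau}.
\end{equation}
Otherwise, induction would give $M_r>K_1^{1/\theta}\Delta M_1^{(2\tau)^{r-1}}\ge\Delta$.

Fix $c_1,\dots,c_k$ at which $M_k$ is attained. Call a point $y$ with $|y|\le\rho$ \emph{good} if
\[
|v(y+c_1)\wedge\dots\wedge v(y+c_k)|\ge m:=K^{-1}(\rme^{-n}M_k)^\tau,
\]
and let $\Pi(y)$ be the span of these $k$ vectors. By Lemma \ref{lem:prop}(a), the points that are not good have measure at most $n^{-\kappa_1-1}$. Let $E$ be the set of $y_0$ in the unit ball for which all points of $y_0+Y^*$ are good. Its complement in the unit ball has measure at most $1/n$.

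If $y$ is good, then
\begin{equation}\label{eq:close}
\dist(v(y+c),\Pi(y))\le M_{k+1}/m,\qquad c\in C_k .
\end{equation}
Suppose that $c\in C$ and that $y+c$ is good as well. Each unit vector of $\Pi(y+c)$ is a combination of the vectors $v(y+c+c_i)$ with coefficients of size at most $K/m$. Since $c+c_i\in C_k$, it lies within $KM_{k+1}/m^2$ of $\Pi(y)$. The two spaces have the same dimension, so their orthogonal projections differ by at most this amount. We sum along the walks and use \eqref{eq:close} with $c=0$, followed by \eqref{eq:gap}. This gives
\[
\dist(v(y_0+y),\Pi(y_0))\le Kn^{\kappa_1}M_{k+1}/m^2\le\rme^{Kn}\Delta^\theta,\qquad y_0\in E,\ y\in Y .
\]
As $\Pi(y_0)$ is a proper subspace of $\C^r$, the entire function
\[
\Psi(x,t)=\det\Big(\mathbf s\Big(x+\iota(\sigma_{j,0})+\sum_{l=1}^{2d}t_{j,l}\,\iota(n\sigma_{j,l})\Big)\Big)_{j=1}^r
\]
is bounded by $\rme^{Kn}\Delta^\theta$ on $\iota(E)\times\{0,\frac1n,\dots,1\}^{2dr}$. We apply Lemma \ref{lem:prop}(b) at $x=0$ and at the coefficients from \eqref{eq:reach}. There, $\Psi$ equals $\det(\mathbf s(p_j,0))_j$, and the claim follows from \eqref{eq:recentre}.
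\end{proof}

We can now remove the auxiliary polynomial from the conclusion.

\begin{proposition}\label{prop:key}
Suppose that $\gamma'<\theta\gamma$, where $\theta=\theta(d,r,\kappa)$. There are $\eta,p_*\in(0,1)$ and $n_0$ such that the following holds for $n\ge n_0$ and $R^2=n\sqrt{\log n}$. Let $F,G:\C^d\to\C^r$ be entire with $\|F\|_1,\|G\|_1\le1$ and
\[
|\langle\tilde F,\tilde G\rangle|\le\eps^\gamma\quad\text{on }A+B+C_{r-1}.
\]
If $p_1,\dots,p_r$ are $(n,\kappa)$-reachable and $|p_j|\le p_*$, then
\[
\psi(\zeta):=\big|\det\big(\tilde F(\zeta+p_j)\big)_{j=1}^r\big|\,|\tilde F(\zeta)|\,|\tilde G(\zeta)|<\eps^\eta,\qquad\zeta\in\C^d .
\]
\end{proposition}

\begin{proof}
Replacing $F,G,B$ by $W_\zeta F,W_\zeta G,B-\zeta$, we may assume that $\zeta=0$. Take $\eta$ from Lemma \ref{lem:aux} and suppose that $\psi(0)\ge\eps^\eta$. The zero set of $F$ then has measure zero. After replacing $(A,B)$ by $(A+e,B-e)$ for a suitable small vector $e$, we may assume that $F$ has no zero on $A$.

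The function $\psi\le1$ is of class $r+2$, so Lemma \ref{lem:aux} applies with $B'=B+C_{r-1}$. Put $\zeta_0=z_0+a_0$ and $w=|\tilde F(\zeta_0)||\tilde G(\zeta_0)|\in(0,1]$. By Lemma \ref{lem:det}, we may apply Lemma \ref{lem:chain} with $\Delta=K\eps^\gamma/w$. Hence
\[
w\,\big|\det\big(\tilde s(z_0+p_j,a_0)\big)_j\big|\le\rme^{Kn}(\eps^{\theta\gamma}+n^{-n/2}).
\]
By \eqref{eq:aux1} and the Lipschitz bound, $|\tilde s(z_0+p_j,a_0)|\ge1/K$ if $p_*$ is small. By \eqref{eq:aux2}, the vector $\tilde F(\zeta_0+p_j)$ is then within $K\eps^\gamma$ of a multiple of $\tilde s(z_0+p_j,a_0)$, with a factor of modulus at most $K$. It follows that
\[
\eps^{\gamma'}\le\psi(\zeta_0)\le\rme^{Kn}(\eps^{\theta\gamma}+n^{-n/2}).
\]
Since $\gamma'<\theta\gamma$, $n=o(R^2)$ and $R^2=o(n\log n)$, this is impossible for large $n$.
\end{proof}

\subsection{Uniqueness on sumsets and on periodic sets}

\begin{theorem}\label{thm:sumset}
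For $d\ge1$, $r\ge2$ and $\kappa\ge1$, there is $\delta>0$ with the following property. Let $A,B\subset\C^d$ be $\delta$-dense. Let $C$ be $\kappa$-Diophantine or, if $d=1$, let $\Z C$ merely be dense. If $F,G:\C^d\to\C^r$ are entire with $\|F\|_1,\|G\|_1<\infty$, then
\[
\langle F,G\rangle=0\text{ on }A+B+C_{r-1}\quad\Longrightarrow\quad\langle F,G\rangle=0\text{ on }\C^d .
\]
For $r=2$, the number $\delta$ depends only on $d$, and $A+B+C$ is a uniqueness set. For $r=2$ and $d=1$, the assumption on $A$ and $B$ may be replaced by the assumption that both are uniformly discrete with lower Beurling density at least $100$.
\end{theorem}

\begin{remark}
Let $L$ be a $\delta$-dense lattice and let $a$ satisfy \eqref{eq:dioph}. The theorem says that an operator of rank at most $r$ on Fock space is zero if its Berezin transform vanishes on the $r$ translates $L+ja$, $0\le j<r$. One cannot use $r-1$ translates. Indeed, if $\xi\neq0$ is in the dual lattice of $L\subset\R^{2d}$, then $\prod_{j=0}^{r-2}\sin(\pi\xi\cdot(z-ja))$ is a combination of $r$ characters, and each character has the form $\rme^{\langle z,w\rangle}\overline{\rme^{-\langle z,w\rangle}}$.
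\end{remark}

\begin{remark}
Let $\mathcal L\subset\R^2\times\R$ be a lattice whose two projections are injective with dense range. For a bounded open interval $I$, the simple quasicrystal $S(I)=\{z:(z,t)\in\mathcal L,\ t\in I\}$ is uniformly discrete, with uniform density proportional to $|I|$ \cite{MM}. It is a uniqueness set if this density exceeds $200$. To see this, choose open intervals $I'$ and $J\ni0$ such that $I'+I'+J\subset I$ and $S(I')$ has density at least $100$. The set $S(J)$ generates the projection of $\mathcal L$, and so does a finite subset $C\ni0$. Now take $A=B=S(I')$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sumset}]
Suppose that $\langle F,G\rangle\not\equiv0$. A linear relation between the components of $F$ allows us to lower $r$, and $C_{r'-1}\subset C_{r-1}$ for $r'\le r$. Taking the least of finitely many values of $\delta$, we may thus assume that these components are linearly independent. If only one component remains, then $|\tilde F||\tilde G|$ is of class $2$ and vanishes on a translate of the $2$-sampling set $B$, which is a contradiction. So we still have $r\ge2$.

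Let $\theta=\theta(d,r,2\kappa+1)$. We use Choice II with $\alpha$ so large that $\gamma'<\theta\gamma$, which is possible by \eqref{eq:loggain}. For the last assertion we use Choice I, where $\theta=1$. Passing to subsets, we may assume that $(A,B)$ is admissible. Normalise $F$ and $G$, and fix $\zeta$ with $F(\zeta)\ne0$ and $G(\zeta)\ne0$. Proposition \ref{prop:key} applies for all large $n$. Hence
\begin{equation}\label{eq:casorati}
\det(F(\zeta+p_1),\dots,F(\zeta+p_r))=0
\end{equation}
whenever $|p_j|<p_*$ and the $p_j$ are limits of $(n,2\kappa+1)$-reachable points along a common sequence $n\to\infty$.

Suppose first that $C$ is $\kappa$-Diophantine. Let $e_1,\dots,e_d$ be the standard basis of $\C^d$. Choose $\sigma_1,\dots,\sigma_{2d}$ of length at most $Kn^{2\kappa}$ within $n^{-2}$ of the points $e_k/n$ and $\rmi e_k/n$. Since
\[
(e_k,0)=\tfrac12\iota(e_k)+\tfrac1{2\rmi}\iota(\rmi e_k),
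\]
every $p$ with $|p|\le1$ is $(n,2\kappa+1)$-reachable once $n$ is large, with $\sigma_0=0$. So \eqref{eq:casorati} holds for all small $p_j$, which contradicts linear independence.

Suppose now that $d=1$ and that $\Z C$ is dense. Then $C$ contains three elements that are linearly independent over $\Z$. Their combinations with coefficients in $\{0,\dots,N\}$ form $(N+1)^3$ points in a disc of radius $KN$. Two of them are within $KN^{-1/2}$ of each other. There are therefore non-zero $\sigma\in\Z C$, tending to $0$, with $\ell(\sigma)\le K|\sigma|^{-2}$. Put $n=\lfloor1/|\sigma|\rfloor$ and $v_n=n\sigma$. Along a subsequence, $\ell(\sigma)\le n^3$ and $v_n\to v$ with $|v|=1$. For fixed $\sigma_0\in\Z C$ with $|\sigma_0|\le1$, we have
\[
\iota(\sigma_0)-\frac{\bar\sigma_0}{\bar v_n}\,\iota(v_n)=\Big(\sigma_0-\bar\sigma_0\frac{v_n}{\bar v_n},\,0\Big).
\]
The first coordinate is $(n,3)$-reachable for large $n$ and tends to $2\rmi v\operatorname{Im}(\sigma_0\bar v)$. These limits are dense in a segment through $0$. So \eqref{eq:casorati} holds for all small $p_j$ on that segment. By the identity theorem, this again contradicts linear independence.

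For $r=2$, we apply the result to \eqref{eq:FG}. It gives $|F_f|=|F_h|$ on $\C^d$, and hence $f=ch$ with $|c|=1$.
\end{proof}

The passage from $\sigma_0$ to $2\rmi v\operatorname{Im}(\sigma_0\bar v)$ is a form of the reflection argument used for full lines in \cite{Jaming,Liehr,Wellershoff}. For periodic sets, we can dispense with the Diophantine condition in every dimension.

\begin{theorem}[Main theorem]\label{thm:main}
For every $d\ge1$, there is $\delta_d>0$ with the following property. Let $L\subset\R^{2d}$ be a lattice which is $\delta_d$-dense or, if $d=1$, has density at least $100$. Let $S$ be a non-empty finite union of translates of $L$. Then $S$ is a uniqueness set for Gabor phase retrieval in $L^2(\R^d)$ if and only if $S$ is not contained in a family of equidistant parallel hyperplanes.
\end{theorem}

\begin{remark}
In particular, $L\cup(L+a)$ is a uniqueness set if and only if $1$ and the $2d$ coordinates of $a$ in a basis of $L$ are linearly independent over $\mathbb Q$.
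\end{remark}

\begin{remark}
We do not claim that the constant $100$ is optimal, but some density assumption is necessary. If $L\subset\C$ has density less than one, then there are non-zero functions $U_0$ and $U_a$ in Fock space whose zero sets are $L$ and $L+a$ \cite{Zhu}. The functions $U_0\pm U_a$ have the same modulus on $L\cup(L+a)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} This is the construction of \cite{AW}, written in Fock space. If $\xi\ne0$, $t\in\R$ and $\operatorname{Im}\langle z,\xi\rangle\in t+\Z$ on $S$, then $\rme^{\pi(\langle z,\xi\rangle-\rmi t)}$ is real on $S$. The linearly independent functions $1\pm\rmi\rme^{\pi(\langle z,\xi\rangle-\rmi t)}$ therefore have the same modulus on $S$.

\emph{Sufficiency for $d=1$.} Fix $b_0\in S$ and put $S_0=S-b_0\supset L$. Every proper closed subgroup of $\R^{2d}$ lies in the kernel of a non-trivial character. The hypothesis thus says that $S_0$ generates a dense group. If $d=1$, we apply Theorem \ref{thm:sumset} with $A=L$, $B=L+b_0$, and with $C$ consisting of $0$, a basis of $L$ and representatives of $S_0/L$.

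\emph{Sufficiency in general.} We compare auxiliary polynomials at different scales. Use Choice II with $r=2$. Below, $k_1,k_2$ depend only on $d$, and we require finitely many times that $\gamma/\alpha$ exceeds a number depending only on $d$. By \eqref{eq:loggain}, this fixes $\alpha$, and then $\delta_d\le1$. In this proof, $K$ may also depend on the signals.

Let $F,G$ be given by \eqref{eq:FG}, with $\|F\|_1\le1$, $F\not\equiv0$ and $\langle F,G\rangle=0$ on $S$. It suffices to show that $F$ takes its values in a complex line. Indeed, $f$ and $h$ are then linearly dependent, and the factor has modulus one because $S$ is $1$-sampling.

After a translation, $|F(0)|=|G(0)|\ne0$. For a suitable small vector $e$, there is $A\subset L+e$ such that $F$ has no zero on $A$ and $(A,B)$ is admissible with $B=L+b_0-e$. Put $B'=S-e$. Then $A+B'\subset S$ and $B+S_0\subset B'$. Apply Lemma \ref{lem:aux} with $\psi(z)=\rme^{-2\pi|z|^2}$ at the scales $R_j=2^j$. We obtain polynomials $s_j$, and the corresponding values of $\eps$ satisfy $\eps_{j+1}=\eps_j^4$. Put $v_j(y)=\tilde s_j(y,-y)$. Lemma \ref{lem:det} gives
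\begin{equation}\label{eq:scales}
|v_j(y)\wedge v_i(y+c)|\le K\eps_j^\gamma,\qquad y\in\C^d,\ c\in S_0,\ i\in\{j,j+1\}.
\end{equation}

Let $P$ be a scalar or vector-valued polynomial in $z$ and $\bar u$ with the degree bounds of $\mathcal P_{R_j}$. If $E$ fills at least a quarter of the ball $|y|\le R_j$, then
\begin{equation}\label{eq:realform}
\sup|\tilde P|\le\eps_j^{-k_1\alpha}\sup_{y\in E}|\tilde P(y,-y)| .
\end{equation}
Indeed, by Lemma \ref{lem:tails}(a) the supremum on the left is attained where $|z|,|u|\le R_j$. The weight lies between $\eps_j^{2\alpha}$ and $1$ there. We can therefore apply Lemma \ref{lem:remez}(a) to the holomorphic polynomial $P(z,\bar w)$, whose degree is at most $2\pi\alpha R_j^2$.

In particular, $\sup|v_j|\ge\eps_j^{k_1\alpha}$. Choose $\lambda_j\in L$ within distance one of a maximum point of $|v_j|$. Recentre $s_j$ at $(\lambda_j,-\lambda_j)$ as in \eqref{eq:recentre}, and apply Lemma \ref{lem:prop}(a) with $n=2^j$ and $\kappa=1$. On any fixed ball and for large $j$, we get
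\begin{equation}\label{eq:lower}
|v_j(y+\lambda_j)|\ge\eps_j^{k_2\alpha}\quad\text{outside a set of measure at most }2^{-j}.
\end{equation}
Let $\Phi_j(y)$ be the line spanned by $v_j(y+\lambda_j)$, which is defined for almost every $y$. We equip the projective line with the metric $\dist([v],[v'])=|v\wedge v'|/(|v||v'|)$. Fix $c\in S_0$, and recall that $\gamma/\alpha$ is large. By \eqref{eq:scales} and \eqref{eq:lower}, on any fixed ball and outside a set of measure $O(2^{-j})$,
\[
\dist(\Phi_j(y),\Phi_{j+1}(y))\le\eps_j^{\gamma/2},\qquad\dist(\Phi_j(y),\Phi_j(y+c))\le\eps_j^{\gamma/2}.
\]
By the Borel--Cantelli lemma, $\Phi_j$ converges almost everywhere to a measurable map $\Phi$, and $\Phi(\cdot+c)=\Phi$ almost everywhere for each $c\in S_0$. The periods of $\Phi$ form a closed group, and $S_0$ generates a dense one. Hence $\Phi$ is almost everywhere equal to $[v_*]$ for a fixed unit vector $v_*$.

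For large $j$, there is thus a set $E_j$, filling at least half of a fixed fundamental domain of $L$, on which \eqref{eq:lower} holds and $\dist(\Phi_j,[v_*])\le2\eps_j^{\gamma/2}$. For $y\in E_j$ and $\lambda\in L$, the triangle inequality and \eqref{eq:scales} give
\[
|v_j(y+\lambda)\wedge v_*|\le\frac{|v_j(y+\lambda)\wedge v_j(y+\lambda_j)|}{|v_j(y+\lambda_j)|}+2\eps_j^{\gamma/2}\le3\eps_j^{\gamma/2}.
\]
The set $E_j+L$ fills at least a quarter of the ball $|y|\le R_j$. Applying \eqref{eq:realform} to $s_j\wedge v_*$, we find that $|\tilde s_j\wedge v_*|\le\eps_j^{\gamma/3}$ everywhere. Let $z_0,a_0$ be the points that belong to $s_j$. By \eqref{eq:aux2} and the triangle inequality,
\begin{equation}\label{eq:product}
|\tilde s_j(z,a_0)|\cdot|\tilde F(z+a_0)\wedge v_*|\le2\eps_j^{\gamma/3},\qquad z\in\C^d .
\end{equation}

Suppose that $F\wedge v_*\not\equiv0$. The two factors in \eqref{eq:product} are at most one and of classes $\alpha$ and $1$. For large $j$, each is at least $1/K$ at some point $z_1$ with $|z_1|\le3R_j$. We apply \eqref{eq:jensen} on the ball of radius $4R_j$ about $z_1$, which contains the ball $|z|\le R_j$. On the smaller ball, the mean of minus the logarithm of the product is therefore at most $4^{2d}\cdot8\pi(\alpha+1)R_j^2+K$. Letting $j\to\infty$ in \eqref{eq:product}, we obtain $\gamma\le48\cdot4^{2d}(\alpha+1)$, contrary to the choice of $\alpha$. Hence $F$ takes its values in $\C v_*$.
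\end{proof}

\section{Stability and other windows}

Gabor phase retrieval is never uniformly stable in the $L^2$-norm, even from the full spectrogram, because the relative phase of distant parts of a signal is barely visible \cite{AG}. Local recovery from our samples is, however, uniformly stable.

\begin{theorem}\label{thm:stability}
Let $A$ and $B$ be as in Theorem \ref{thm:sumset} with $r=2$. Let $C$ be $\kappa$-Diophantine for some $\kappa$, and put $S=A+B+C$. Then there are $K,\vartheta>0$ such that
\[
\min_{|c|=1}\ \sup_{|z-z_*|\le1}|\V_\phi f(z)-c\V_\phi h(z)|\le K\Big(\sup_{S}\big||\V_\phi f|-|\V_\phi h|\big|\Big)^{\vartheta}
\]
for all $z_*\in\R^{2d}$ and all $f,h$ in the unit ball of $L^2(\R^d)$.
\end{theorem}

\begin{remark}
This applies to $L\cup(L+a)$ when $L$ is sufficiently fine and $a$ satisfies \eqref{eq:dioph}, and in particular to \eqref{eq:example}. It implies that the samples determine $|\V_\phi f|$ on all of $\R^{2d}$ with a H\"older estimate in the supremum norm. As in \cite{GLR1,GLR2}, the proof passes through a Wronskian.
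\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\Delta>0$ be an upper bound for the supremum over $S$. We may assume that $\Delta$ is small. The functions \eqref{eq:FG} satisfy $|\langle\tilde F,\tilde G\rangle|\le\Delta$ on $S$. Choose the parameters as in the proof of Theorem \ref{thm:sumset}. Apply Proposition \ref{prop:key} with the largest $n$ for which $\eps^\gamma\ge\Delta$, so that $\eps^{2\gamma}\le\Delta$. All $p$ with $|p|\le p_*$ are reachable. Moreover, $|\tilde F(\zeta)\wedge\tilde F(\zeta+p)|\le|\tilde F(\zeta)|=|\tilde G(\zeta)|$. We obtain
\[
|\tilde F(\zeta)\wedge\tilde F(\zeta+p)|\le\Delta_1:=\Delta^{\eta/(6\gamma)},\qquad\zeta\in\C^d,\ |p|\le p_* ,
\]
where $\Delta\le\Delta_1$. Cauchy's estimate for $p\mapsto W_\zeta F(0)\wedge W_\zeta F(p)$ yields
\begin{equation}\label{eq:wronskian}
|F_f\nabla F_h-F_h\nabla F_f|(\zeta)\le K\Delta_1\rme^{\pi|\zeta|^2},\qquad\zeta\in\C^d .
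\end{equation}

Let $m\le1$ be the largest value of $|\V_\phi f|$ and $|\V_\phi h|$ on $|z-z_*|\le1$. We may assume that $m>0$. After translating and possibly exchanging $f$ and $h$, we have $|F_f(0)|=m$ and $|z_*|\le1$. Put $Q=2/m\ge2$. Since $S$ is $2$-sampling, there is $\sigma\in S$ with
\[
m/K\le|F_f(\sigma)|\rme^{-\pi|\sigma|^2}\le\rme^{-\pi|\sigma|^2/2}.
\]
Hence $|\sigma|\le\rho$ for some $\rho\ge2$ with $\rho^2=K\log Q$.

Consider any complex line through $0$. On its disc of radius $4\rme\rho$, we have $|F_f/F_f(0)|\le Q^K$. By the minimum modulus theorem \cite[Chapter I, Theorem 11]{Levin}, there is a circle about $0$, of radius between $\rho$ and $2\rho$, on which $|F_f|\ge Q^{-K}$. By \eqref{eq:wronskian}, the quotient $F_h/F_f$ is within $\Delta_1Q^K$ of a constant $c_1$ on this circle. The maximum principle gives $|F_h-c_1F_f|\le\Delta_1Q^K$ inside it. Evaluating at $0$, we see that $c_1$ may be replaced by $c_0=F_h(0)/F_f(0)$, which does not depend on the line. Thus
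\[
|F_h(z)-c_0F_f(z)|\le\Delta_1Q^K,\qquad|z|\le\rho .
\]
Evaluating at $\sigma$ gives $||c_0|-1|\le\Delta_1Q^K$. The left side in the theorem is therefore at most $\Delta_1Q^K$. It is also at most $2m=4/Q$, and hence at most $4\Delta_1^{1/(K+1)}$.
\end{proof}

Finally, the case $r>2$ of Theorem \ref{thm:sumset} allows us to change the window. An \emph{exponential polynomial} is a finite sum of terms $p(t)\rme^{\xi\cdot t}$, where $p$ is a polynomial and $\xi\in\C^d$.

\begin{corollary}\label{cor:windows}
Let $g=P\phi$, where $P\ne0$ is an exponential polynomial whose translates span a space of dimension $m$. There is $\delta=\delta(d,m)>0$ with the following property. If $L$ is a $\delta$-dense lattice and $a$ satisfies \eqref{eq:dioph}, then the values of $|\V_gf|$ on the periodic set
\[
\bigcup_{j=0}^{2m^2-1}(L+ja)
\]
determine every $f\in L^2(\R^d)$ up to global phase.
\end{corollary}

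\begin{remark}
These windows are the non-zero finite linear combinations of time-frequency shifts of Hermite functions. Our density depends on $m$, whereas the separation of the sets in \cite{DGLT} does not depend on the degree of the polynomial.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:windows}]
Since $x=z/2+\bar z/2$, there are exponential polynomials $P_i,Q_i$ such that
\[
\overline{P(t-x)}=\sum_{i=1}^mP_i(t-z/2)\overline{Q_i(z)},\qquad t\in\R^d .
\]
Let $U_i(z)$ be the integral in \eqref{eq:bargmann} with $f(t)P_i(t-z/2)$ in place of $f(t)$. Then $U_i$ is entire, $|U_i(z)|\le\rme^{\pi|z|^2/2+O(1+|z|)}$, and
\[
\V_gf(z)=\rme^{-\pi\rmi x\cdot\omega}\rme^{-\pi|z|^2/2}\sum_iU_i(z)\overline{Q_i(z)},\qquad\rme^{\pi|z|^2}|\V_gf|^2=\sum_{i,j}(U_iQ_j)\overline{(U_jQ_i)} .
\]
Hence $\rme^{\pi|z|^2}(|\V_gf|^2-|\V_gh|^2)=\langle F,G\rangle$ for entire $F,G:\C^d\to\C^{2m^2}$ with $\|F\|_2,\|G\|_2<\infty$. We apply Theorem \ref{thm:sumset} with $r=2m^2$ to $F(\cdot/\sqrt2)$ and $G(\cdot/\sqrt2)$. Here $A=B=\sqrt2L$, and $C$ is $\sqrt2$ times the set consisting of $0$, $a$ and a basis of $L$. If the samples agree, we conclude that $|\V_gf|=|\V_gh|$ on $\R^{2d}$.

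The function $\V_gg$ is real-analytic and non-zero at the origin, so it is non-zero almost everywhere. For such windows, the full spectrogram determines the signal up to global phase (see, for instance, \cite{AW,DGLT}).
\end{proof}

\end{document}
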